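\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sm}{\mathbb S}
\newcommand{\vp}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Nonexistence of Entire Solutions of Higher Order Elliptic Equations and Inequalities with Measurable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problems
\[
Lu=|u|^p\qquad\text{and}\qquad Lu\ge |u|^p\qquad\text{in }\R^n,
\]
where $L$ is an arbitrary linear or quasilinear uniformly elliptic operator of order $2m$ in divergence form, with measurable coefficients and growth exponent $q$ (so $q=2$ if $L$ is linear). We determine how much of the second order nonexistence theory survives when $m\ge2$ and the maximum principle is lost. The equation has no nontrivial solution if $p>q-1$ and $(n-mq)p\le n(q-1)$, and this range is optimal. The inequality has none if $p>q-1$ and $n\le mq$. If $n>mq$, however, then for every $p>0$ there is a variational operator with smooth coefficients for which the inequality has a positive solution tending to zero at infinity. For linear operators, nonexistence for the inequality is restored by a local boundedness estimate for the adjoint. The nonexistence theorems allow general nonlinearities and assume nothing about the sign or growth of $u$.
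\end{abstract}

\section{Introduction}\label{sec1}
A model nonexistence theorem for second order inequalities is the following one for the $q$-Laplacian $\Delta_q$, which Armstrong and Sirakov derived from the maximum principle.

\begin{thm}[Armstrong and Sirakov \cite{AS}]\label{thmAS}
Let $1<q<n$ and let $f:(0,\infty)\to(0,\infty)$ be continuous with
$\liminf_{s\to0^+}s^{-n(q-1)/(n-q)}f(s)>0$. Then no exterior domain of $\R^n$ carries a positive weak solution of $-\Delta_qu\ge f(u)$.
\end{thm}

Ghergu and Taliaferro found a counterpart for the biharmonic operator, which has no maximum principle.

\begin{thm}[Ghergu and Taliaferro \cite{GT}]\label{thmGT}
Let $n\ge3$ and let $f:(0,\infty)\to(0,\infty)$ be continuous with
$\liminf_{s\to0^+}s^{-(n+2)/(n-2)}f(s)>0$ and $\lim_{s\to\infty}sf(s)=\infty$. Then no exterior domain of $\R^n$ carries a positive $C^4$ solution of $-\Delta^2u\ge f(u)$.
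\end{thm}

The second and higher order theories differ greatly in scope. For power nonlinearities, Serrin's exponent $n(q-1)/(n-q)$ governs all uniformly elliptic second order operators in divergence form, however rough their coefficients. See Kondratiev, Liskevich and Sobol \cite{KLS} for linear operators, and \cite{BP,KS2,MP,SZ} for quasilinear ones. The proofs use comparison, the weak Harnack inequality, or powers of the solution as test functions. None of these is available at higher order. There the main tools are special properties of powers of the Laplacian, as in \cite{GT,Le,Lin,NNPY,WX}, and the test function method \cite{KS1,MP}, which requires that all the derivatives can be moved off the solution.

In this paper we find out what is true for a general operator of order $2m$ in divergence form. Let $\Sm$ be the Euclidean space of symmetric $m$-tensors on $\R^n$. For an $\Sm$-valued field $F$, define the distribution $D^*F=(-1)^m\dv^mF$ by $\langle D^*F,\varphi\rangle=\int F\cdot D^m\varphi$. We consider
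\[
Lu=D^*\bigl[A(x,(u,\dots,D^{m-1}u),D^mu)\bigr],
\]
where $A$ is an $\Sm$-valued Carath\'eodory function such that, for some $q>1$ and $\Lambda\ge1$,
\begin{equation}\label{ell}
|A(x,z,\xi)|\le\Lambda|\xi|^{q-1}\quad\text{and}\quad A(x,z,\xi)\cdot\xi\ge\Lambda^{-1}|\Pi\xi|^q .
\end{equation}
Here $\Pi$ is a fixed linear map on $\Sm$ with $\Pi(\zeta^{\otimes m})\ne0$ for $\zeta\in\R^n\setminus\{0\}$. The main case is $\Pi=I$; other choices admit operators such as $\Delta(|\Delta u|^{q-2}\Delta u)$. When $n>mq$ we put
\[
p_*=\frac{n(q-1)}{n-mq}.
\]
Throughout, $f$ is positive and continuous on $(0,\infty)$, we set $f(0)=0$, and we assume
\begin{equation}\label{finf}
\liminf_{s\to\infty}\frac{f(s)}{s^p}>0\quad\text{for some }p>q-1 .
\end{equation}
Solutions are functions $u\in W^{m,q}_{\rm loc}$ with $f(|u|)\in L^1_{\rm loc}$, and equations and inequalities are understood in the sense of distributions.

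Our first result says that for equations, and for two-sided inequalities, Serrin's exponent does not depend on the maximum principle.

\begin{thm}\label{thm1}
Suppose $n>mq$, $K\ge1$, conditions \eqref{ell} and \eqref{finf} hold, and
\begin{equation}\label{fmon}
\frac{f(s)}{s^{q-1}}\ \text{is nondecreasing}\quad\text{and}\quad\frac{f(s)}{s^{p_*}}\ \text{is nonincreasing on }(0,\infty).
\end{equation}
Then $u=0$ is the only solution of
\begin{equation}\label{eq}
f(|u|)\le Lu\le Kf(|u|)\quad\text{in }\R^n .
\end{equation}
\end{thm}

In low dimensions neither \eqref{fmon} nor the upper bound in \eqref{eq} is needed.

\begin{thm}\label{thm2}
Suppose $n\le mq$ and conditions \eqref{ell} and \eqref{finf} hold. Then $u=0$ is the only solution of
\begin{equation}\label{ineq}
Lu\ge f(|u|)\quad\text{in }\R^n .
\end{equation}
\end{thm}

To our knowledge, when $m\ge2$ these two theorems are new for linear operators with measurable coefficients, and also for $L_0u=D^*(|D^mu|^{q-2}D^mu)$ with $q\ne2$.

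\begin{rem}\label{rem1}
Condition \eqref{ell} is preserved when $A(x,z,\xi)$ is replaced with $-A(x,-z,-\xi)$. Hence both theorems also hold for $-L$, which is the sign in Theorem \ref{thmGT}. One cannot allow $p=q-1$ in \eqref{finf}, because $u=(-1)^me^{x_1}$ solves $L_0u=(q-1)^m|u|^{q-1}$.
\end{rem}

\begin{rem}\label{rem2}
The proofs are local. If $f(s)=s^p$ and $u$ is only a solution in a ball $B_{3R}$, then under the remaining hypotheses of either theorem they give
\[
\int_{B_R}|u|^p\,dx\le CR^{\,n-\frac{mqp}{p-q+1}}
\]
with $C$ independent of $u$ and $R$. The proof of Theorem \ref{thm1} also applies to systems. There $u$ is vector valued, $|Lu|\le Kf(|u|)$, and one fixed component of $Lu$ is at least $f(|u|)$.
\end{rem}

The second order theory, and the theory for $(-\Delta)^m$, suggest that the upper bound in \eqref{eq} should be superfluous in every dimension. This is false, and no smaller exponent repairs the statement. Call $L$ a \emph{smooth variational operator} if
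\begin{equation}\label{var}
Lu=D^*\Bigl[(\mathbf a(x)D^mu\cdot D^mu)^{\frac{q-2}2}\,\mathbf a(x)D^mu\Bigr],
\end{equation}
where $\mathbf a$ is a $C^\infty$ field of symmetric linear maps of $\Sm$ whose eigenvalues lie between two positive constants. Such an operator satisfies \eqref{ell}. When $q=2$ it is linear and formally self-adjoint.

\begin{thm}\label{thm3}
Suppose $m\ge2$ and $n>mq$.
\begin{enumerate}[\rm(i)]
\item For each $p>0$ there are a smooth variational operator $L$ and a $C^\infty$ solution of $Lu\ge u^p$ in $\R^n$ such that $0<u\le1$, $u(x)\to0$ as $|x|\to\infty$, and $D^mu\in L^q(\R^n)$.
\item There are a single smooth variational operator $L$ and a single $C^\infty$ function $u\ge1$ such that $Lu\ge u^p$ in $\R^n$ for all $p\le p_*$.
\end{enumerate}
\end{thm}

For linear operators the maximum principle can nevertheless be replaced with a regularity property which involves no positivity. Let $Lu=D^*(\mathbf a(x)D^mu)$ and $L^*u=D^*(\mathbf a(x)^TD^mu)$. We say $L^*$ has the \emph{local boundedness property} if there is a constant $C$ such that, for all balls,
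\begin{equation}\label{LB}
\operatorname*{ess\,sup}_{B_{r/2}(x)}w^2\le\frac C{r^n}\int_{B_r(x)}w^2\quad\text{whenever }w\in H^m(B_r(x))\text{ and }L^*w=0 .
\end{equation}
This holds, for example, if $\mathbf a$ is sufficiently close in $L^\infty$ to a constant elliptic field. See \cite{AQ} for regularity properties of this kind.

\begin{thm}\label{thm4}
Suppose $n>2m$, $L$ is linear as above, \eqref{ell} and \eqref{finf} hold with $q=2$, and $L^*$ has the local boundedness property. If
\begin{equation}\label{fzero}
\liminf_{s\to0^+}\frac{f(s)}{s^{p_*}}>0,
\end{equation}
then $u=0$ is the only solution of \eqref{ineq}.
\end{thm}

Our last theorem shows that $p_*$ is optimal in Theorem \ref{thm1}, even when $K=1$, and that $\R^n$ cannot be replaced with an exterior domain in Theorems \ref{thm1} and \ref{thm2}.

\begin{thm}\label{thm5}
Suppose $m\ge2$.
\begin{enumerate}[\rm(i)]
\item If $n>mq$ and $p>p_*$, then $Lu=u^p$ has a positive $C^\infty$ solution in $\R^n$ for some smooth variational operator $L$.
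\item If $n\ge2$ and $p\in\R\setminus\{q-1\}$, then for either choice of sign $\pm Lu=u^p$ has a positive $C^\infty$ solution in $\{|x|>1\}$ for some smooth variational operator $L$ on that domain.
\end{enumerate}
\end{thm}

Thus neither Theorem \ref{thmGT}, nor the nonexistence theorem for $(-\Delta)^mu=u^p$ below the Sobolev exponent \cite{Lin,WX}, follows from ellipticity alone. For powers we obtain a complete answer.

\begin{cor}\label{cor}
Suppose $m\ge2$ and $p>q-1$. The equation $Lu=u^p$ has no positive solution in $\R^n$, for every $L$ satisfying \eqref{ell}, if and only if
\[
(n-mq)p\le n(q-1).
\]
The inequality $Lu\ge u^p$ has no positive solution in $\R^n$, for every such $L$, if and only if $n\le mq$.
\end{cor}

\begin{proof}
Sufficiency is contained in Theorems \ref{thm1} and \ref{thm2}, and necessity in Theorems \ref{thm5}(i) and \ref{thm3}(i).
\end{proof}

We now outline the proofs. Only $m$ of the $2m$ derivatives in $\mu=Lu$ can be moved onto a test function. Our substitute for the other $m$ integrations by parts is the estimate
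\begin{equation}\label{key}
\int_{B_{h/2}(x)}|D^mu|^{q-1}\le Ch^m\mu(B_h(x))+Ch^{-m(q-1)}\int_{B_h(x)}|u|^{q-1}.
\end{equation}
We test at a scale $R$ and apply \eqref{key} at a much smaller scale $h$. The term containing $\mu$ then acquires the factor $(h/R)^m$ and can be absorbed. For Theorem \ref{thm2} we derive \eqref{key} from a stability theorem of Iwaniec and Sbordone, stated in Appendix \ref{secA}, and for Theorem \ref{thm4} we derive it by duality. In the setting of Theorem \ref{thm1}, estimate \eqref{key} is false for general $\mu\ge0$, so its proof must use the nonlinearity. We enlarge a ball about each point until the nonlinear term ceases to be a small perturbation. At that radius Caccioppoli's inequality is still valid, while $\mu$ is already large enough to control $u$. This choice of radius is modeled on the critical radius used for Schr\"odinger operators \cite{Sh}.

In the examples we choose $u$ first, then a flux $F$ making a uniformly acute angle with $D^mu$, and only then the coefficients. This device goes back at least to Sou\v cek \cite{So}; see also \cite{IS2}. The function in Theorem \ref{thm3} has a tall thin spike in each cube of a tiling of $\R^n$ which becomes finer at infinity. The threshold $n=mq$ is, for $q=2$, the one in Maz'ya's examples \cite{M} of unbounded solutions. The hypothesis $m\ge2$ enters through Lemma \ref{lemN}, which lets us redistribute the energy density $F\cdot D^mu$ without changing $D^*F$.

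Section \ref{sec2} contains the lemmas. The part common to the three nonexistence proofs is given in Section \ref{sec3}, and these proofs are finished in Sections \ref{sec4} and \ref{sec5}. The examples are constructed in Sections \ref{sec6} and \ref{sec7}.

\section{Preliminary results}\label{sec2}
We write $B_r=B_r(0)$. The letters $C$ and $c$ denote positive constants which may vary, and $X\approx Y$ means $cY\le X\le CY$. The first lemma is needed for the nonexistence theorems and the others for the examples.

\begin{lem}\label{lemE}
There are positive constants $C$ and $\vp_0$, depending only on $n,m,q,\Lambda,\Pi$, with the following properties. Let $u\in W^{m,q}(B_h(x))$ and $\mu=Lu$.
\begin{enumerate}[\rm(i)]
\item If $n\le mq$ and $\mu\ge0$, then \eqref{key} holds.
\item If $n>mq$ and $\mu$ is a function with $|\mu|\le P|u|^{q-1}$, where $\|P\|_{L^{n/(mq)}(B_h(x))}\le\vp_0$, then \eqref{key} holds without the term containing $\mu$.
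\end{enumerate}
\end{lem}

\begin{proof}
The function $u(x+h\,\cdot)$ solves an equation with the same structure constants and right side $h^{mq}\mu(x+h\,\cdot)$. So we may assume $B_h(x)=B_1$.

Let $\frac12\le s<t\le1$ and $d=t-s$. Taking a high power of a standard cutoff function, we get $\eta\in C^m_0(B_t)$ such that $0\le\eta\le1$, $\eta=1$ on $B_s$, $\eta^{q-1}\in C^m$, and $|D^j\eta|+|D^j\eta^{q-1}|\le Cd^{-j}$ for $j\le m$. For a number $M\ge1/d$ to be chosen, put
\[
w=\eta u,\qquad J\varphi=(M^{m-j}D^j\varphi)_{j=0}^m,\qquad U=M^m\mathbf 1_{B_t}\sum_{j<m}|D^ju| .
\]
Then $|D^mw-\eta D^mu|\le CU$ and $|D^mw|\le|Jw|\le|D^mw|+CU$. Let $G$ be $\eta^{q-1}$ times the field $A$ evaluated at $u$. By \eqref{ell},
\begin{equation}\label{G}
|G|\le C(|Jw|+U)^{q-1},\qquad G\cdot D^mw\ge c|\Pi D^mw|^q-CU(|Jw|+U)^{q-1}.
\end{equation}

Let $\vp\ge0$ be small, and put
\[
r=q-\vp,\qquad\varrho=\frac r{1-\vp},\qquad N=\|Jw\|_r,\qquad Z(t)=\|D^mu\|_{L^r(B_t)} .
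\]
The exponent conjugate to $\varrho$ is $r/(q-1)$. Until $\vp$ and $M$ are fixed, constants do not depend on them.

The orthogonal projection in $L^2(\R^n)$ onto the fields $J\varphi$ is the Fourier multiplier $vv^*/|v|^2$, where $v(\zeta)=(M^{m-j}(i\zeta)^{\otimes j})_{j=0}^m$. By Mikhlin's theorem it is bounded on $L^k$ for $1<k<\infty$, and by dilation its norm is independent of $M$. Let $T$ be the complementary projection. Since $TJw=0$, Theorem \ref{thmA} shows that the field $Y=|Jw|^{-\vp}Jw$ decomposes as
\begin{equation}\label{hodge}
Y=J\varphi+TY,\qquad\|J\varphi\|_\varrho\le CN^{1-\vp},\qquad\|TY\|_\varrho\le C\vp N^{1-\vp}.
\end{equation}
Expressions containing $|Jw|^{-\vp}$ are taken to be zero where $Jw=0$. If $\vp=0$ then $\varphi=w$. We also have
\begin{equation}\label{pt}
|Jw|^{-\vp}G\cdot D^mw\ge c|Jw|^{-\vp}|\Pi D^mw|^q-CU(|Jw|+U)^{r-1}.
\end{equation}
Where $|Jw|\ge U$ this follows from \eqref{G}. Elsewhere the left side and the first term on the right are both $O(U^r)$.

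Suppose for the moment that $\|U\|_r<\delta N$, where $\delta$ is a small constant. Then $\|D^mw\|_r\ge N/2$. Because $\Pi(\zeta^{\otimes m})\neq0$ for $\zeta\ne0$, the Calder\'on--Zygmund inequality gives $\|\Pi D^mw\|_r\ge cN$. Hence by H\"older's inequality
\[
\int|Jw|^{-\vp}|\Pi D^mw|^q\ge\|\Pi D^mw\|_r^q\,N^{-\vp}\ge cN^r .
\]
Together with \eqref{G}--\eqref{pt} this yields $\int G\cdot D^m\varphi\ge(c-C\delta-C\vp)N^r$. We now fix $\delta>0$ and $\vp$ so that $C\delta+C\vp\le c/2$, taking $\vp>0$ in case (i) and $\vp=0$ in case (ii). Since $d^{j-m}|D^j\varphi|\le(Md)^{-1}|J\varphi|$ for $j<m$, Leibniz's rule gives
\begin{equation}\label{test}
cN^r\le\langle\mu,\eta^{q-1}\varphi\rangle+C(Md)^{-1}Z(t)^{q-1}N^{1-\vp}.
\end{equation}

In case (i) we have $m\varrho>mq\ge n$. So $\varphi$ is continuous, $|\varphi|\le CN^{1-\vp}$, and the first term on the right of \eqref{test} is at most $C\mu(B_1)N^{1-\vp}$. In case (ii) that term is at most $\int P|w|^q\le C\vp_0N^q$ by Sobolev's inequality, and for small $\vp_0$ it is absorbed by the left side. In both cases the test function is justified by mollification. Let $\mu_0=\mu(B_1)^{1/(q-1)}$ in case (i) and $\mu_0=0$ in case (ii). Taking $M$ to be a large constant multiple of $1/d$, we get $N\le\frac14Z(t)+C\mu_0$.

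Whether or not $\|U\|_r<\delta N$, we therefore have
\[
Z(s)\le N\le\tfrac14Z(t)+C\mu_0+Cd^{-m}\|u\|_{W^{m-1,r}(B_t)} .
\]
The interpolation inequality for intermediate derivatives, combined with the inequalities of H\"older and Sobolev, gives a constant $k>0$ such that
\[
\|u\|_{W^{m-1,r}(B_t)}\le\tau Z(t)+C\tau^{-k}\|u\|_{L^{q-1}(B_1)}\quad\text{for }0<\tau<1 .
\]
This is valid also when $q-1<1$. With $\tau$ a small multiple of $d^m$ we obtain
\[
Z(s)\le\tfrac12Z(t)+C\mu_0+C(t-s)^{-m(k+1)}\|u\|_{L^{q-1}(B_1)} .
\]
Lemma \ref{lemA} gives $Z(\frac12)\le C\mu_0+C\|u\|_{L^{q-1}(B_1)}$. Since $r>q-1$, the lemma follows.
\end{proof}

In the rest of this section $m\ge2$ and $n\ge2$. Suppose $u$ is smooth in an open set and $D^mu$ vanishes nowhere. We say a smooth $\Sm$-valued field $F$ is a \emph{flux for $u$} if, throughout that set,
\[
|F|\le C|D^mu|^{q-1}\quad\text{and}\quad F\cdot D^mu\ge c|D^mu|^q .
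\]

\begin{lem}\label{lemC}
If $F$ is a flux for $u$, then $Lu=D^*F$ for some smooth variational operator $L$.
\end{lem}

\begin{proof}
Let $\xi=D^mu$ and $G=(F\cdot\xi)^{(2-q)/q}F$. Then $|G|\approx|\xi|$ and $G\cdot\xi=(F\cdot\xi)^{2/q}\approx|\xi|^2$. Put
\[
\mathbf a=I-\frac{\xi\otimes\xi}{|\xi|^2}+\frac{G\otimes G}{G\cdot\xi}.
\]
This field is smooth and symmetric. It is positive definite because $G\cdot\xi>0$. Its eigenvalues lie between positive constants, since it is a continuous function of $(\xi,G)/|\xi|$, which stays in a compact set on which $G\cdot\xi>0$. Finally $\mathbf a\xi=G$, so $(\mathbf a\xi\cdot\xi)^{(q-2)/2}\mathbf a\xi=F$.
\end{proof}

Let $\jb x=(1+|x|^2)^{1/2}$. We say a smooth function or field $g$ on $\R^n$ has \emph{order $k$} if $|D^jg|\le C_j\jb x^{k-j}$ for all $j\ge0$.

\begin{lem}\label{lemD}
For $g\in C^\infty(\R^n)$ let
\[
E_g(x)=\frac{(-1)^m}{(m-1)!}\,x^{\otimes m}\int_0^1(1-t)^{m-1}t^{n-1}g(tx)\,dt .
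\]
Then $D^*E_g=g$. If $g$ has order $-s$, where $s\ge0$ and $s\ne n$, then $E_g$ has order $m-\min\{s,n\}$.
\end{lem}

\begin{proof}
Since $x^{\otimes m}\cdot D^m\varphi=\prod_{j=0}^{m-1}(x\cdot\nabla-j)\varphi$, we have
\begin{equation}\label{euler}
D^*(\psi\,x^{\otimes m})=(-1)^m\prod_{j=0}^{m-1}(x\cdot\nabla+n+j)\psi .
\end{equation}
By Euler's beta integral this gives $D^*E_g=g$ for homogeneous polynomials $g$. The general case follows by approximation in $C^m$ on balls. The last assertion follows from
$\int_0^1t^{n-1+j}\jb{tx}^{-s-j}dt\le C_j\jb x^{-\min\{s,n\}-j}$.
\end{proof}

Let $\Sigma=\{\pm\zeta^{\otimes m}:\zeta\in\R^n\}$, a closed cone in $\Sm$. We note that
\begin{equation}\label{power}
D^m|x|^{-\alpha}\notin\Sigma\quad\text{for }x\ne0,\text{ if }\alpha>0\text{ or }\alpha<-m .
\end{equation}
Indeed, every $T\in\Sigma$ satisfies $T_{1\cdots111}T_{1\cdots122}=T_{1\cdots112}^2$. But at $x=(1,0,\dots,0)$ the derivatives $\partial_1^m|x|^{-\alpha}$ and $\partial_1^{m-2}\partial_2^2|x|^{-\alpha}$ are nonzero, while $\partial_1^{m-1}\partial_2|x|^{-\alpha}=0$.

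\begin{lem}\label{lemN}
Suppose $v$ is smooth and $D^mv\notin\Sigma$ in an open set. Then there is a first order linear differential operator $\mathcal N_v$ with smooth coefficients, taking vector fields to $\Sm$-valued fields, such that
\[
D^*\mathcal N_vX=0\quad\text{and}\quad\mathcal N_vX\cdot D^mv=\dv X .
\]
On an open set where $v=|x|^{-\alpha}$, with $\alpha$ as in \eqref{power}, we have
\begin{equation}\label{Nbound}
|\mathcal N_vX|\le C|x|^{\alpha+m}\bigl(|DX|+|X|/|x|\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $T_j=\partial_jD^{m-1}v$ and let $\Gamma$ be the Gram matrix $(T_i\cdot T_j)$. If $\Gamma$ had rank at most one, the contraction of $D^mv$ with every vector of some hyperplane would vanish. By symmetry $D^mv$ would then lie in $\Sigma$. Hence $\Gamma$ has rank at least two, and $(\operatorname{tr}\Gamma)I-\Gamma$ is positive definite. Put
\[
Y=((\operatorname{tr}\Gamma)I-\Gamma)^{-1}X,\qquad F_j=\sum_i\partial_i(Y_iT_j-Y_jT_i),
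\]
and let $\mathcal N_vX$ be the symmetrization of $\sum_je_j\otimes F_j$. Symmetrization does not affect inner products with symmetric tensors. By antisymmetry $\sum_j\partial_jF_j=0$, so $D^*\mathcal N_vX=0$. Since $\partial_iT_j=\partial_jT_i$,
\[
\sum_jF_j\cdot T_j=\sum_{i,j}\partial_i\bigl[(Y_iT_j-Y_jT_i)\cdot T_j\bigr]=\dv\bigl[((\operatorname{tr}\Gamma)I-\Gamma)Y\bigr]=\dv X .
\]
Estimate \eqref{Nbound} follows by homogeneity.
\end{proof}

We call $v\in C^\infty(\Omega)$ \emph{nondegenerate} in $\Omega$ if $D^mv$ vanishes nowhere and the set $\{D^mv\in\Sigma\}$ has no limit point in $\Omega$.

\begin{lem}\label{lemH}
Suppose $v$ is nondegenerate in a connected open set $\Omega$, $h\in C_0^\infty(\Omega)$, $\int h=0$, and $\delta>0$. Then there is $H\in C_0^\infty(\Omega,\Sm)$ with $D^*H=0$ and $|H\cdot D^mv-h|\le\delta$.
\end{lem}

\begin{proof}
Let $S=\{D^mv\in\Sigma\}$. At each of the finitely many points $x_0\in S\cap\operatorname{supp}h$ we have $D^mv(x_0)=\pm\zeta^{\otimes m}$ with $\zeta\ne0$. Let $Z$ be a smooth divergence free vector field supported in a small ball about $x_0$ which contains no other point of $S$. Let $H_0$ be the symmetrization of $Z\otimes\zeta^{\otimes(m-1)}$. Then $D^*H_0=0$, and hence $\int H_0\cdot D^mv=0$. The value $Z(x_0)$ is at our disposal, so we can arrange that $H_0\cdot D^mv=h$ at $x_0$. Subtracting these functions from $h$, we may assume $h=0$ on $S$.

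Then $h$ is uniformly within $\delta$ of some $h_1\in C_0^\infty(\Omega\setminus S)$ with $\int h_1=0$. Since $\Omega\setminus S$ is connected, $h_1=\dv X$ for some $X\in C_0^\infty(\Omega\setminus S,\R^n)$. Take $H=\mathcal N_vX$.
\end{proof}

\begin{lem}\label{lemT}
Suppose $n\ge3$ and $v_\pi\in C^\infty(\Omega)$ depends affinely on a parameter $\pi$ in a finite dimensional vector space. If $\pi\mapsto D^mv_\pi(x)$ maps onto $\Sm$ for each $x\in\Omega$, then $v_\pi$ is nondegenerate in $\Omega$ for almost every $\pi$.
\end{lem}

\begin{proof}
The set $\Sigma\setminus\{0\}$ is an $n$-dimensional submanifold of $\Sm$, and $\dim\Sm\ge n(n+1)/2\ge2n$. The map $(\pi,x)\mapsto D^mv_\pi(x)$ is a submersion. By the transversality theorem \cite[Chapter 2]{GP}, for almost every $\pi$ the map $D^mv_\pi$ is transversal to $\{0\}$ and to $\Sigma\setminus\{0\}$. It then omits $0$, and the preimage of $\Sigma$ is a closed discrete subset of $\Omega$.
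\end{proof}

From now on $\chi$ is a smooth radial nonincreasing function which equals $1$ on a neighborhood of $\overline{B_1}$ and vanishes outside $B_2$.

\begin{lem}\label{lemV}
Suppose $n\ge3$, $\alpha>0$, and $b:=(\alpha+m)q>n$.
\begin{enumerate}[\rm(i)]
\item There is a positive function $V$, nondegenerate in $\R^n$, with $V(x)=|x|^{-\alpha}$ for $|x|\ge1$.
\item Suppose $g>0$ is smooth and $E_g$ has order $-k$, where $k\ge(\alpha+m)(q-1)$. Then there are a vector field $X$ of order $1-b$ vanishing near $\overline{B_1}$, and $H\in C_0^\infty(B_3,\Sm)$ with $D^*H=0$, such that
\[
F=E_g+\mathcal N_VX+H
\]
is a flux for $V$ and $D^*F=g$. If $k>(\alpha+m)(q-1)$, then $X(x)$ is a negative multiple of $x$ for large $|x|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $V_0>0$ be smooth and equal to $|x|^{-\alpha}$ for $|x|\ge1$. Let $\psi$ be smooth, positive in $B_1$, and zero elsewhere. Apply Lemma \ref{lemT} in $B_1$ to $V=V_0(1+\psi\pi)$, where $\pi$ ranges over polynomials of degree at most $m$, and choose $\pi$ small. By \eqref{power}, $D^mV\notin\Sigma$ in a neighborhood of $\{|x|\ge1\}$.

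(ii) We have $|D^mV|\approx\jb x^{-\alpha-m}$, so $E_g\cdot D^mV$ has order $-b$ and is integrable. Testing $D^*E_g=g$ with $\chi(x/R)V$ and letting $R\to\infty$, we find $\int E_g\cdot D^mV=\int gV>0$. Hence for some $c_0>0$ the function
\[
h=c_0\jb x^{-b}-E_g\cdot D^mV
\]
has integral zero. Let
\[
X(x)=-(1-\chi(x))\,x\int_1^\infty t^{n-1}h(tx)\,dt .
\]
This field has order $1-b$, and $\dv X=h$ for $|x|\ge2$. Also $\int\dv X=0$ because $b>n$. Lemma \ref{lemH}, applied in $B_3$ to $h-\dv X$ with $\delta=c_010^{-b/2}/2$, gives $H$ such that $F\cdot D^mV\ge\frac12c_0\jb x^{-b}$. By \eqref{Nbound}, $|F|\le C\jb x^{-(\alpha+m)(q-1)}$. Thus $F$ is a flux for $V$, and $D^*F=D^*E_g=g$. If $k>(\alpha+m)(q-1)$, then $h>0$ for large $|x|$, which proves the last assertion.
\end{proof}

\section{Beginning of the Proofs of Theorems \ref{thm1}, \ref{thm2}, and \ref{thm4}}\label{sec3}
Let $u$ be a solution as in one of these theorems. Then $\mu=Lu$ is a nonnegative Radon measure and $\mu\ge f(|u|)$. In this section we show that $u=0$, provided \eqref{key} holds for all $x$ and $h$ with one constant $C$.

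Let $0<s<t$, $d=t-s$, and $h=\delta d$, where $0<\delta\le\frac12$. Choose a maximal $h/2$-separated set of points $x_i$ in $B_{s+d/2}$. The balls $B_{h/2}(x_i)$ cover $B_{s+d/2}$. The balls $B_h(x_i)$ lie in $B_t$, and their overlap is bounded in terms of $n$. Testing $\mu=Lu$ with a cutoff function and then summing \eqref{key}, we get
\[
\mu(B_s)\le Cd^{-m}\int_{B_{s+d/2}}|D^mu|^{q-1}\le C\delta^m\mu(B_t)+C\delta^{-m(q-1)}d^{-mq}\int_{B_t}|u|^{q-1}.
\]
We fix $\delta$ small and obtain
\begin{equation}\label{mass}
\mu(B_s)\le\tfrac14\mu(B_t)+C_0(t-s)^{-mq}\int_{B_t}|u|^{q-1}.
\end{equation}

Let $\nu_0=\max\{0,(n-mq)/(mq)\}$ and $\nu_1=(q-1)/(p-q+1)$. By decreasing the exponent $p$ in \eqref{finf} we may assume $\nu_1>\nu_0$. We claim that
\begin{equation}\label{young}
z^{q-1}\le\tau f(z)+C(\tau^{-\nu_0}+\tau^{-\nu_1})\quad\text{for }z\ge0\text{ and }\tau>0 .
\end{equation}
For $z\ge1$ this follows from Young's inequality, since $f(z)\ge cz^p$. For $z\le1$ it is trivial if $n\le mq$. If $n>mq$, then \eqref{fmon} or \eqref{fzero} gives $f(z)\ge cz^{p_*}$ for $z\le1$, and Young's inequality applies again because $\nu_0=(q-1)/(p_*-q+1)$.

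Using \eqref{young} in \eqref{mass} with $\tau=(t-s)^{mq}/(4C_0)$, we find for $R\le s<t\le2R$ that
\[
\mu(B_s)\le\tfrac12\mu(B_t)+CR^n\sum_{i=0,1}(t-s)^{-mq(1+\nu_i)} .
\]
By Lemma \ref{lemA},
\begin{equation}\label{univ}
\mu(B_R)\le C\sum_{i=0,1}R^{\,n-mq(1+\nu_i)} .
\end{equation}
If $f(z)=z^p$, then \eqref{young} and \eqref{univ} hold for this $p$ without the terms containing $\nu_0$. This is the estimate in Remark \ref{rem2}.

Since $mq(1+\nu_i)\ge n$, it follows from \eqref{univ} that $\mu(\R^n)<\infty$. We next show that
\begin{equation}\label{zero}
I:=\limsup_{R\to\infty}R^{-mq}\int_{B_{2R}}|u|^{q-1}=0 .
\end{equation}

\noindent\underline{Case I.} Suppose $n\le mq$. For each $\vp>0$ there is $C_\vp$ such that $z^{q-1}\le\vp+C_\vp f(z)$ for $z\ge0$. Since $f(|u|)$ is integrable, $I\le C\vp$, and \eqref{zero} follows.
\medskip

\noindent\underline{Case II.} Suppose $n>mq$. Let $k\ge1$ and $\rho>0$. The ball $B_\rho$ does not contribute to $I$. Applying \eqref{young} outside $B_\rho$ with $\tau=kR^{mq}$, we get
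\[
I\le k\mu(\R^n\setminus B_\rho)+Ck^{-\nu_0}.
\]
Letting first $\rho\to\infty$ and then $k\to\infty$ proves \eqref{zero}.
\medskip

Now \eqref{mass} with $s=R$ and $t=2R$ gives $\mu(\R^n)\le\frac14\mu(\R^n)$ in the limit $R\to\infty$. Hence $\mu=0$, $f(|u|)=0$, and $u=0$.

It remains to verify \eqref{key}. When $n\le mq$ this is Lemma \ref{lemE}(i), so Theorem \ref{thm2} is proved.

\section{Completion of the Proof of Theorem \ref{thm1}}\label{sec4}
In this section we prove \eqref{key} for solutions of \eqref{eq}.

\begin{proof}[Completion of the proof of Theorem \ref{thm1}]
Scaling $B_h(x)$ to $B_1$ multiplies $f$ by a constant and so preserves \eqref{fmon}. It is therefore enough to prove
\begin{equation}\label{key1}
\int_{B_{1/2}}|D^mu|^{q-1}\le C\mu(B_1)+C\int_{B_1}|u|^{q-1}
\end{equation}
with $C$ depending only on $n,m,q,\Lambda,\Pi,K$.

By \eqref{fmon}, $f$ is an increasing homeomorphism of $[0,\infty)$. Let $S$ be the set of Lebesgue points of $f(|u|)$ in $B_{1/2}$ at which $u\ne0$. Then $D^mu=0$ almost everywhere in $B_{1/2}\setminus S$. For $x\in S$ and $0<t\le\frac12$, define $\lambda=\lambda(x,t)>0$ and $\theta=\theta(x,t)$ by
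\[
f(\lambda)=\frac1{|B_t|}\int_{B_t(x)}f(|u|),\qquad\theta=t^{mq}\,\frac{f(\lambda)}{\lambda^{q-1}} .
\]
Then $\theta$ is continuous in $t$. As $t\to0^+$ we have $\lambda\to|u(x)|$, and so $\theta\to0$.

Let $P=f(|u|)/|u|^{q-1}$, with $P=0$ where $u=0$, and let $P_0=f(\lambda)/\lambda^{q-1}$. Where $|u|\le\lambda$ we have $P\le P_0$. Where $|u|>\lambda$, condition \eqref{fmon} gives
\[
\Bigl(\frac{|u|}\lambda\Bigr)^{q-1}\le\frac{f(|u|)}{f(\lambda)}\le\Bigl(\frac{|u|}\lambda\Bigr)^{p_*},
\]
and therefore
\[
\frac P{P_0}\le\Bigl(\frac{f(|u|)}{f(\lambda)}\Bigr)^{1-\frac{q-1}{p_*}}=\Bigl(\frac{f(|u|)}{f(\lambda)}\Bigr)^{\frac{mq}n}.
\]
Thus both $(P/P_0)^{n/(mq)}$ and $(|u|/\lambda)^{q-1}$ have average at most $2$ on $B_t(x)$. Consequently
\begin{equation}\label{two}
\|P\|_{L^{n/(mq)}(B_t(x))}\le C_1\theta\quad\text{and}\quad\int_{B_t(x)}|u|^{q-1}\le\frac{2t^{mq}}\theta\,\mu(B_t(x)).
\end{equation}

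Let $\theta_0=\vp_0/(C_1K)$, with $\vp_0$ from Lemma \ref{lemE}. For $x\in S$, let $t(x)$ be the smallest $t\in(0,\frac12]$ with $\theta(x,t)=\theta_0$, and let $t(x)=\frac12$ if there is no such $t$. Then $\theta(x,t(x))\le\theta_0$. Since $|\mu|\le KP|u|^{q-1}$, the first estimate in \eqref{two} allows us to apply Lemma \ref{lemE}(ii). For $t=t(x)$ we get
\begin{equation}\label{light}
\int_{B_{t/2}(x)}|D^mu|^{q-1}\le Ct^{-m(q-1)}\int_{B_t(x)}|u|^{q-1}.
\end{equation}
If moreover $t=t(x)<\frac12$, then $\theta=\theta_0$, and the second estimate in \eqref{two} turns \eqref{light} into
\begin{equation}\label{heavy}
\int_{B_{t/2}(x)}|D^mu|^{q-1}\le Ct^m\mu(B_t(x)).
\end{equation}

Let $S_0=\{x\in S:t(x)=\frac12\}$, and let $S_j=\{x\in S:2^{-j-1}\le t(x)<2^{-j}\}$ for $j\ge1$. In each $S_j$ choose a maximal $2^{-j-2}$-separated set of points $x_{ij}$. For fixed $j$, the balls $B_{t(x_{ij})/2}(x_{ij})$ cover $S_j$. Their doubles lie in $B_1$ and have overlap bounded in terms of $n$. Using \eqref{light} for $j=0$ and \eqref{heavy} for $j\ge1$, we conclude that
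\[
\int_S|D^mu|^{q-1}\le C\int_{B_1}|u|^{q-1}+C\sum_{j\ge1}2^{-jm}\mu(B_1).
\]
This proves \eqref{key1} and hence Theorem \ref{thm1}.
\end{proof}

\section{Completion of the Proof of Theorem \ref{thm4}}\label{sec5}
In this section we deduce \eqref{key} from \eqref{LB}.

\begin{proof}[Completion of the proof of Theorem \ref{thm4}]
Property \eqref{LB} is invariant under scaling, so we may again assume $B_h(x)=B_1$. By \eqref{ell} and Plancherel's theorem, $L$ and $L^*$ are coercive on $H_0^m$ of every ball.

We first claim that if $|F|\le1$ and $\phi\in H_0^m(B_1)$ solves $L^*\phi=D^*F$, then
\begin{equation}\label{phi}
|\phi|\le C\quad\text{almost everywhere in }B_{7/8}.
\end{equation}
Let $x\in B_{7/8}$ be a Lebesgue point of $\phi$. For $j\ge0$ let $r_j=2^{-j-3}$, and let $\phi_j\in H_0^m(B_{r_j}(x))$ solve $L^*\phi_j=D^*F$. By coercivity and Poincar\'e's inequality, $\int\phi^2\le C$ and $\int\phi_j^2\le Cr_j^{n+2m}$. Hence \eqref{LB} gives
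\[
|\phi-\phi_0|\le C\ \text{ in }B_{r_1}(x),\qquad|\phi_j-\phi_{j+1}|\le Cr_j^m\ \text{ in }B_{r_{j+2}}(x).
\]
Adding these estimates, we get $|\phi-\phi_k|\le C$ in $B_{r_{k+1}}(x)$. So the average of $|\phi|$ over this ball is at most $C$, and \eqref{phi} follows on letting $k\to\infty$.

Choose $\eta\in C_0^\infty(B_{7/8})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{3/4}$. Since $\eta\mu\in H^{-m}(B_1)$, there is $v\in H_0^m(B_1)$ with $Lv=\eta\mu$. Take $F=D^mv/|D^mv|$, with $F=0$ where $D^mv=0$. By \eqref{phi} and mollification,
\[
\int_{B_1}|D^mv|=\int_{B_1}\mathbf aD^mv\cdot D^m\phi=\langle\eta\mu,\phi\rangle\le C\mu(B_1).
\]
Poincar\'e's inequality then gives $\int_{B_1}|v|\le C\mu(B_1)$. Since $L(u-v)=0$ in $B_{3/4}$, Lemma \ref{lemE}(ii) with $P=0$, applied on finitely many balls of radius $\frac14$, yields
\[
\int_{B_{1/2}}|D^m(u-v)|\le C\int_{B_{3/4}}|u-v|\le C\int_{B_1}|u|+C\mu(B_1).
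\]
The last two displays imply \eqref{key}, which proves Theorem \ref{thm4}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec6}
Both parts of the theorem come from one construction, with different parameters.

\begin{proof}[Proof of Theorem \ref{thm3}]
Note that $n\ge3$. Let $\alpha_0=(n-mq)/q$. We use parameters $\tau\in[0,n)$, $\ell>0$, and $\alpha_0<\alpha<\beta<n$ such that
\[
\gamma:=\beta-m-(\alpha+m)(q-1)>0 .
\]
They are chosen in Step 5, and constants may depend on them. As before, $b=(\alpha+m)q>n$. We shall use the fact that
\begin{equation}\label{lim}
\gamma\to\alpha_0\quad\text{and}\quad b\to n\quad\text{as }(\alpha,\beta)\to(\alpha_0,n).
\end{equation}

\noindent\underline{Step 1. A spike with a small source.} Apply Lemma \ref{lemV} with $g=\jb x^{-\beta}$. By Lemma \ref{lemD} we can take $k=\beta-m>(\alpha+m)(q-1)$. For $0<\vp<\frac1{24}$ let $\chi_\vp(x)=\chi(8\vp x)$ and
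\[
\tilde F=\chi_\vp E_g+\mathcal N_V(\chi_\vp X)+H .
\]
If $\vp$ is small, $X$ and $\nabla\chi_\vp$ both point toward the origin wherever $\nabla\chi_\vp\ne0$. Hence
\[
\tilde F\cdot D^mV=\chi_\vp F\cdot D^mV+X\cdot\nabla\chi_\vp\ge c\chi_\vp\jb x^{-b}.
\]
Also $|\tilde F|\le C\jb x^{-(\alpha+m)(q-1)}$. The function $D^*\tilde F=D^*(\chi_\vp E_g)$ equals $g$ for $|x|\le1/(8\vp)$ and is $O(\vp^\beta)$ elsewhere. Put
\[
V_\vp(y)=\vp^{-\alpha}V(y/\vp),\quad F_\vp(y)=\vp^{-(\alpha+m)(q-1)}\tilde F(y/\vp),\quad\omega_\vp(y)=(\vp^2+|y|^2)^{1/2}.
\]
Then $V_\vp=|y|^{-\alpha}$ for $|y|\ge\vp$, and $F_\vp=0$ for $|y|\ge\frac14$. For all small $\vp$, with constants independent of $\vp$,
\begin{gather}
V_\vp\approx\omega_\vp^{-\alpha},\qquad|D^mV_\vp|\approx\omega_\vp^{-\alpha-m},\label{s1}\\
|F_\vp|\le C\omega_\vp^{-(\alpha+m)(q-1)},\qquad F_\vp\cdot D^mV_\vp\ge c\,\omega_\vp^{-b}\,\mathbf 1_{B_{1/8}},\label{s2}\\
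D^*F_\vp=\vp^\gamma\omega_\vp^{-\beta}\ \text{ in }B_{1/8},\qquad|D^*F_\vp|\le C\vp^\gamma\ \text{ elsewhere.}\label{s3}
\end{gather}

\noindent\underline{Step 2. The tiling and a singular function $v$.} Let $\varrho(x)=c_1\jb x^{-\ell}$, where $c_1\in(0,1)$ is so small that $|\nabla\varrho|\le1/(10\sqrt n)$. We tile $\R^n$ with the maximal closed dyadic cubes $Q$ whose side $\rho_Q$ satisfies $\rho_Q\le\min_Q\varrho$. The parent of $Q$ violates this condition, so
\[
0.9\,\rho_Q\le\varrho\le2.3\,\rho_Q\quad\text{on the concentric cube }3Q .
\]
Hence $\rho_{Q'}/\rho_Q\in\{\frac12,1,2\}$ whenever $3Q$ meets $3Q'$. Let $z_Q$ be the center of $Q$, and put
\[
y_Q=\frac{x-z_Q}{\rho_Q},\qquad R_Q=\jb{z_Q},\qquad\kappa=m+\frac{\tau-m}{\ell(q-1)},\qquad\sigma_Q=\rho_Q^{\kappa-m}.
\]
Then $\jb x\approx R_Q$ on $Q$, and
\begin{equation}\label{size}
\rho_Q\approx R_Q^{-\ell},\qquad\sigma_Q^{q-1}\approx R_Q^{m-\tau}.
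\end{equation}
Let $Q^*$ be the interior of $\frac98Q$. These cubes have overlap bounded in terms of $n$. If $Q'\ne Q$ and $Q'^*$ meets $Q$, then $Q'^*$ extends beyond $Q'$ by $\rho_{Q'}/16\le\rho_Q/8$. Therefore
\begin{equation}\label{miss}
Q'^*\cap\{|y_Q|\le\tfrac14\}=\emptyset\quad\text{for }Q'\ne Q .
\end{equation}

Let $Q_0=[-\frac12,\frac12]^n$. Choose $W_0\ge0$, smooth away from $0$ and supported in $Q_0^*$, which is positive on $Q_0\setminus\{0\}$ and equals $|y|^{-\alpha}$ for $0<|y|\le\frac14$. Choose a smooth $\psi\ge0$ whose zero set is $\overline{B_{1/4}}$. For a polynomial $\pi$ let
\[
W=W_0(1+\psi\pi),\qquad v(x)=\sum_Q\rho_Q^\kappa\,W(y_Q).
\]
Let $\Omega$ be the complement of the union of the closed balls $\{|y_Q|\le\frac14\}$. We verify the hypothesis of Lemma \ref{lemT} in $\Omega$, with $\pi$ ranging over the polynomials of degree at most a large number depending only on $n$ and $m$.

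Fix $x\in\Omega\cap Q$. The number of cubes $Q'$ with $x\in Q'^*$ is bounded in terms of $n$. By Hermite interpolation we can choose $\pi$ so that its $m$-jet vanishes at each corresponding point $y_{Q'}$ different from $y_Q$, its $(m-1)$-jet vanishes at $y_Q$, and $D^m\pi(y_Q)$ is any given tensor. Since $(W_0\psi)(y_Q)>0$, the contribution of $\pi$ to $D^mv(x)$ is a positive multiple of that tensor. So the hypothesis holds.

By Lemma \ref{lemT}, \eqref{miss}, and \eqref{power}, we can now fix $\pi$ such that $|\psi\pi|\le\frac12$ on $Q_0^*$ and $v$ is nondegenerate in the complement of the set of centers $z_Q$. Clearly $v>0$ there.

For $y\in Q_0^*\setminus\{0\}$ let
\[
v_Q(y)=\rho_Q^{-\kappa}v(z_Q+\rho_Qy)=\sum_{Q'}\Bigl(\frac{\rho_{Q'}}{\rho_Q}\Bigr)^\kappa W\Bigl(\frac{z_Q-z_{Q'}+\rho_Qy}{\rho_{Q'}}\Bigr).
\]
In the nonzero terms $\rho_{Q'}/\rho_Q\in\{\frac12,1,2\}$, and $(z_Q-z_{Q'})/\rho_Q$ lies in a fixed bounded subset of $\frac14\mathbb Z^n$. Thus \emph{there are only finitely many different functions $v_Q$}. Each equals $|y|^{-\alpha}$ for $|y|\le\frac14$. Hence, uniformly in $Q$,
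\begin{equation}\label{vQ}
v_Q\approx|y|^{-\alpha}\quad\text{and}\quad|D^mv_Q|\approx|y|^{-\alpha-m}\quad\text{in }Q_0\setminus\{0\}.
\end{equation}

\noindent\underline{Step 3. A field with positive energy between the spikes.} The open set $\Omega_0=Q_0^*\setminus\overline{B_{1/16}}$ is connected. Choose $h\in C_0^\infty(\Omega_0)$ such that $\int h=0$, $h\ge0$ outside $B_{1/8}$, and $h\ge1$ on $Q_0\setminus B_{1/8}$. Given $\delta>0$, Lemma \ref{lemH} provides $H_Q\in C_0^\infty(\Omega_0,\Sm)$ with $D^*H_Q=0$ and $|H_Q\cdot D^mv_Q-h|\le\delta$. We use the same $H_Q$ for cubes with the same $v_Q$. Put
\[
G(x)=\sum_Q\sigma_Q^{q-1}H_Q(y_Q).
\]
Then $D^*G=0$ and
\[
G\cdot D^mv=\sum_Q\sigma_Q^q\,(H_Q\cdot D^mv_Q)(y_Q).
\]
At a point of $Q$ with $|y_Q|\ge\frac18$, the term belonging to $Q$ is at least $(1-\delta)\sigma_Q^q$. By \eqref{miss}, the other terms add up to at least $-C\delta\sigma_Q^q$. Fixing $\delta$ small, we have in each cube $Q$
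\begin{equation}\label{GG}
|G|\le C\sigma_Q^{q-1},\qquad G=0\ \text{ if }|y_Q|\le\tfrac1{16},\qquad G\cdot D^mv\ge\tfrac12\sigma_Q^q\ \text{ if }|y_Q|\ge\tfrac18 .
\end{equation}

\noindent\underline{Step 4. The function $u$ and its flux.} Let $\delta_1,\delta_2,\delta_3$ be small positive constants, to be chosen in this order, and put
\[
\theta=\frac{(\ell+1)m}\gamma,\qquad\vp_Q=\delta_3R_Q^{-\theta}.
\]
Define $u=\rho_Q^\kappa V_{\vp_Q}(y_Q)$ in each ball $\{|y_Q|\le\frac14\}$, and $u=v$ elsewhere. Then $u$ is smooth and positive in $\R^n$, and $u=v$ outside the balls $\{|y_Q|<\vp_Q\}$. In $Q$ we abbreviate $\omega=\omega_{\vp_Q}(y_Q)$, so that $\omega\le C$. By \eqref{s1}, \eqref{size}, and \eqref{vQ},
\begin{equation}\label{u}
u\approx R_Q^{-\ell\kappa}\omega^{-\alpha}\quad\text{and}\quad|D^mu|\approx\sigma_Q\,\omega^{-\alpha-m}\quad\text{in }Q .
\end{equation}
Let $E$ be the field given by Lemma \ref{lemD} for the function $\jb x^{-\tau}$, and put
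\[
\mathcal F=\sum_Q\sigma_Q^{q-1}F_{\vp_Q}(y_Q)+\delta_1G+\delta_2E .
\]
By \eqref{size} and \eqref{u} we have $|E|\le C\sigma_Q^{q-1}\le C|D^mu|^{q-1}$ in $Q$. With \eqref{s2} and \eqref{GG} this shows $|\mathcal F|\le C|D^mu|^{q-1}$.

By \eqref{s2}, the inner product of the sum over $Q$ with $D^mu$ is nonnegative everywhere, and is at least $c|D^mu|^q$ where $|y_Q|<\frac18$. So by \eqref{GG} we can fix $\delta_1$ such that $(\mathcal F-\delta_2E)\cdot D^mu\ge c|D^mu|^q$ in $\R^n$. We then fix $\delta_2$ so small that $\mathcal F$ is a flux for $u$. Neither choice depends on the small constant $\delta_3$.

In $Q$ we have
\[
D^*\mathcal F=\sigma_Q^{q-1}\rho_Q^{-m}(D^*F_{\vp_Q})(y_Q)+\delta_2\jb x^{-\tau}.
\]
By \eqref{size} and the definition of $\theta$,
\[
\sigma_Q^{q-1}\rho_Q^{-m}\vp_Q^\gamma\approx\delta_3^\gamma R_Q^{-\tau}.
\]
Thus by \eqref{s3} we can fix $\delta_3$ so small that, outside the balls $\{|y_Q|<\frac18\}$, the first term of $D^*\mathcal F$ is at most half the second in absolute value. Inside these balls the first term is comparable to $R_Q^{-\tau}\omega^{-\beta}$. Lemma \ref{lemC} now gives a smooth variational operator $L$ with
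\begin{equation}\label{Lu}
Lu=D^*\mathcal F\ge cR_Q^{-\tau}\omega^{-\beta}\quad\text{in each cube }Q .
\end{equation}

\noindent\underline{Step 5. Choice of the parameters.} Replacing $u(x)$ with $tu(\lambda x)$ and $\mathbf a(x)$ with $\mathbf a(\lambda x)$ replaces $Lu(x)$ with $t^{q-1}\lambda^{mq}(Lu)(\lambda x)$. It is therefore enough to obtain the inequalities in the theorem up to positive constant factors.

For part (ii), take $\tau=0$ and $\ell=1/(q-1)$, so that $\kappa=0$. Since $\alpha_0p_*=n(q-1)/q<n$, we can choose $(\alpha,\beta)$ near $(\alpha_0,n)$ with $\alpha p_*\le\beta$. By \eqref{u} and \eqref{Lu},
\[
L(1+u)=Lu\ge c\,\omega^{-\beta}\ge c(1+u)^{p_*}.
\]
So a dilation of $1+u$ has the required properties.

For part (i), we may assume $p\le1$, because a solution with $u\le1$ serves for all larger exponents. First choose $\tau<n$ such that
\begin{equation}\label{tau}
\frac{q(\tau-m)}{q-1}>n .
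\end{equation}
This is possible since $n>mq$, and it implies $\tau>mq$. Next choose $\ell$ so large that $\ell\kappa=\ell m+\frac{\tau-m}{q-1}\ge\tau/p$. Since $\alpha p<\beta$, \eqref{u} and \eqref{Lu} give $Lu\ge cu^p$. By \eqref{size} and \eqref{u} we also have
\[
\max_Qu\le CR_Q^{-\ell\kappa+\alpha\theta},\qquad\frac1{|Q|}\int_Q|D^mu|^q\le C\sigma_Q^q\vp_Q^{n-b}\le CR_Q^{-\frac{q(\tau-m)}{q-1}+(b-n)\theta}.
\]
By \eqref{lim}, as $(\alpha,\beta)\to(\alpha_0,n)$ we have $(b-n)\theta\to0$ and
\[
-\ell\kappa+\alpha\theta\to-\ell\kappa+(\ell+1)m=-\frac{\tau-mq}{q-1}<0 .
\]
We finally choose $(\alpha,\beta)$ close to $(\alpha_0,n)$. Then $u$ is bounded and tends to zero at infinity, and by \eqref{tau} we have $D^mu\in L^q(\R^n)$. This completes the proof of Theorem \ref{thm3}.
\end{proof}

\section{Proof of Theorem \ref{thm5}}\label{sec7}

\begin{proof}[Proof of Theorem \ref{thm5}]
(i) Take $\alpha=(n-mq)/(q-1)$. Then $(\alpha+m)(q-1)=n-m$ and $(\alpha+m)q=n+\alpha>n$. Let $V$ be as in Lemma \ref{lemV}(i). The function $g=V^p$ has order $-\alpha p$, and $\alpha p>\alpha p_*=n$. So $E_g$ has order $m-n$ by Lemma \ref{lemD}. Lemma \ref{lemV}(ii) gives a flux $F$ for $V$ with $D^*F=V^p$, and Lemma \ref{lemC} gives the operator.

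(ii) Let $u=|x|^{-\alpha}$ and $b=(\alpha+m)q$. We choose $\alpha$ with the sign of $p-q+1$, and with $|\alpha|$ so large that \eqref{power} applies and
\[
\alpha(p-q+1)\ge mq,\qquad b\ne n,\qquad\alpha p\notin\{n,\dots,n+m-1\}.
\]
By \eqref{euler}, some constant multiple $E$ of $|x|^{-\alpha p}x^{\otimes m}$ satisfies $D^*E=\pm u^p$. For $|x|>1$,
\[
|E|\le C|x|^{m-\alpha p}\le C|x|^{-(\alpha+m)(q-1)}\le C|D^mu|^{q-1}.
\]
Let $X=|x|^{-b}x/(n-b)$. By Lemma \ref{lemN},
\[
\mathcal N_uX\cdot D^mu=|x|^{-b}\approx|D^mu|^q\quad\text{and}\quad|\mathcal N_uX|\le C|D^mu|^{q-1}.
\]
So for a large constant $k$, the field $F=E+k\,\mathcal N_uX$ is a flux for $u$ in $\{|x|>1\}$, and $D^*F=\pm u^p$. Lemma \ref{lemC} completes the proof.
\end{proof}

\appendix
\section{Stability theorem and iteration lemma}\label{secA}
We record here the two quoted results used in Sections \ref{sec2} and \ref{sec3}.

\begin{thm}[Iwaniec and Sbordone \cite{IS1}]\label{thmA}
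Let $E$ be a finite dimensional Euclidean space and $1<r_1<r_2<\infty$. Let $T$ be a linear operator which is bounded on $L^r(\R^n,E)$, with norm at most $K_0$, for all $r\in[r_1,r_2]$. Suppose $r$ lies in a compact interval $I\subset(r_1,r_2)$, $0\le\vp<1$, and $r/(1-\vp)\le r_2$. If $F\in L^r(\R^n,E)$ and $TF=0$, then
\[
\|T(|F|^{-\vp}F)\|_{r/(1-\vp)}\le C\vp\|F\|_r^{1-\vp},
\]
where $C$ depends only on $K_0,r_1,r_2$, and $I$.
\end{thm}

\begin{lem}[{\cite[Lemma 6.1]{G}}]\label{lemA}
Let $Z$ be a bounded nonnegative function on $[R_0,R_1]$, let $k_1>k_2>0$, and let $A_0,A_1,A_2\ge0$. If
\[
Z(s)\le\tfrac12Z(t)+A_0+A_1(t-s)^{-k_1}+A_2(t-s)^{-k_2}\quad\text{for }R_0\le s<t\le R_1,
\]
then
\[
Z(R_0)\le C(k_1)\bigl[A_0+A_1(R_1-R_0)^{-k_1}+A_2(R_1-R_0)^{-k_2}\bigr].
\]
\end{lem}

\end{document}
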